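\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[Locality and the weak Markov property]{A short proof of the locality criterion for weakly Markov Gaussian processes in Hilbert spaces}
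\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kirchner and Willems that a weakly Markov, Hilbert space valued Gaussian solution of $\cL X=\dot W$ has a local precision operator $\cL^*\cL$. The proof conditions on one time window and takes orthogonal complements. It uses no germ spaces, dual fields or density hypotheses.

The same argument proves the converse under an approximation condition on complements of intervals. We show by a counterexample that the converse fails if, as originally stated, this condition is imposed only on intervals. Our version covers every case in which the original one is true.

Finally, we derive the $N$-ple Markov property of solutions to $(\partial_t+A)^NX=\dot W^Q$ from Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Conditional independence in a nondegenerate Gaussian vector can be read off from the zeros of its precision matrix. Much of computational spatial statistics rests on this fact \cite{RH}, including the approach of Lindgren, Rue and Lindstr\"om \cite{LRL}, in which a random field is specified by a stochastic partial differential equation.

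For a continuous index set, sparsity is replaced by locality. Pitt \cite{Pitt} and K\"unsch \cite[Theorem~5.1]{Kunsch} characterized the Markov property of a real-valued Gaussian field through its reproducing kernel Hilbert space: disjointly supported elements must be orthogonal, and disjointly supported pieces of an element must again be elements. Kallianpur and Mandrekar \cite{KM} treated generalized fields, and Rozanov \cite{Rozanov} gave a criterion in terms of a dual field. See \cite{BK,BSW} for applications. These criteria are formulated for \emph{germs}, that is, intersections over shrinking neighborhoods. One identifies germ $\sigma$-algebras with germ subspaces, and then analyzes the relative position of the interior, exterior and boundary germs. This route is summarized in \cite[Section~4.1]{BK}.

Motivated by space--time models, Kirchner and Willems \cite{KW} studied Gaussian processes with values in a Hilbert space $U$ which solve
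\begin{equation}\label{eq:spde}
\cL X(t)=\dot W(t),\qquad t\in\T\subseteq\R.
\end{equation}
Their main results state that locality of $\cL^*\cL$ is necessary for the weak Markov property \cite[Theorem~3.8]{KW}, and sufficient under an approximation condition \cite[Theorem~3.10]{KW}. Their proofs construct a dual field and then invoke Rozanov's theory. All references to \cite{KW} are to the arXiv version of October 2023.

\subsection{Contributions}
The weak Markov property conditions on a window of positive length, and we observe that there is no need to shrink this window to a germ. Once it has been projected out, past and future are conditionally independent exactly when their residual spaces are orthogonal complements of each other. This relation is preserved under taking orthogonal complements, which turns it into a statement about functions in $\mathsf D(\cL)$, see Proposition~\ref{prop:window}. Both directions of the criterion follow from this single equivalence.

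Necessity is Theorem~\ref{thm:nec}. It contains \cite[Theorem~3.8]{KW}, and needs neither the three density hypotheses made there nor smoothness of the functions involved.

Sufficiency is Theorem~\ref{thm:suf}(a). Here our statement differs from \cite[Theorem~3.10]{KW}, because the latter is false as printed, see Proposition~\ref{prop:counter}. The approximation condition is imposed in \cite{KW} on open intervals $J$, whereas it is needed on the sets $\T\setminus\overline J$. By Theorem~\ref{thm:suf}(b), nothing is lost in this change: a process which satisfies the hypotheses and the conclusion of the printed statement also satisfies our hypotheses. The counterexample is infinite-dimensional, and we do not decide whether intervals suffice when $\dim U<\infty$.

We also reprove the main application in \cite{KW}, the $N$-ple Markov property for $\cL=(\partial_t+A)^N$ \cite[Theorem~4.9]{KW}. One use of Taylor's formula replaces the recurrences, inductions and uniqueness arguments of \cite[Propositions~4.8, 4.10 and~4.13]{KW}.

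The ingredients are classical. Proposition~\ref{prop:window} is a fixed-window, vector-valued form of the Pitt--K\"unsch criterion, and Lemma~\ref{lem:iso} is Lo\`eve's isometry in the setting of \eqref{eq:spde}. Expressing Gaussian conditional independence through residuals is standard, see e.g.\ \cite[Section~3.1]{WP}. Our contribution is the direct route from these ingredients to the theorems, together with the counterexample. No result from the theory of Markov random fields is used.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:weak} proves the locality criterion and then gives the counterexample. Section~\ref{sec:multiple}, which can be read independently, treats the multiple Markov property. Appendix~\ref{app} compares our hypotheses with those of \cite{KW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $U$ be a real separable Hilbert space, let $\T$ be $\R$, $[0,\infty)$ or $[0,T]$, and abbreviate $L^2:=L^2(\T;U)$. Topological notions are relative to $\T$. We write $\sI$ for the set of nonempty open intervals of $\T$, and $B^\varepsilon:=\{t\in\T:\operatorname{dist}(t,B)<\varepsilon\}$ for $B\subseteq\T$. The symbols $\oplus$ and $\ominus$ denote orthogonal sums and orthogonal complements.

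For $O\subseteq\T$ open and $F\subseteq U$, the set $C_c^\infty(O;F)$ of \emph{test functions} consists of the smooth maps $\T\to F$ with compact support in $O$. If $F$ is a Banach space continuously embedded in $U$, smoothness refers to the norm of $F$. Theorems~\ref{thm:nec} and~\ref{thm:suf} hold whichever norm is used.

All $\sigma$-algebras are augmented by the null sets of a complete probability space $(\Omega,\cF,\mathbb P)$. We write $\cG_1\ind_{\sA}\cG_2$ for conditional independence given $\sA$. This relation is unchanged when each $\cG_i$ is replaced by $\cG_i\vee\sA$, as one checks on the generating $\pi$-systems $\{G\cap A:G\in\cG_i,\ A\in\sA\}$.

\subsection{Gaussian spaces}
Let $X=(X(t))_{t\in\T}$ be a mean-square continuous $U$-valued Gaussian process. For $B\subseteq\T$, put
\[
\fH(B):=\overline{\operatorname{span}}\,\{\langle X(t),x\rangle_U:t\in B,\ x\in U\}\subseteq L^2(\Omega),
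\qquad \fH:=\fH(\T).
\]
Since $U$ is separable, $\fH(B)$ generates $\sA(B):=\sigma(X(t):t\in B)$. If $X$ is centered, two subspaces of $\fH$ are independent if and only if they are orthogonal. Each $\eta\in L^2(\Omega)$ defines a continuous function $\widehat\eta\colon\T\to U$ by $\widehat\eta(t):=\E[\eta X(t)]$, and
\begin{equation}\label{eq:perp}
\eta\perp\fH(B)\quad\Longleftrightarrow\quad\widehat\eta=0\text{ on }B.
\end{equation}

\section{The weak Markov property}\label{sec:weak}

\subsection{Setting}
For $s\in\T$ and $\varepsilon>0$, the \emph{past}, \emph{window} and \emph{future} are
\[
\T_-:=\T\cap(-\infty,s],\qquad I:=\T\cap(s-\varepsilon,s+\varepsilon),\qquad \T_+:=\T\cap[s,\infty).
\]

\begin{definition}
The process $X$ is \emph{weakly Markov} (for its natural filtration) if, for each $s\in\T$ and all sufficiently small $\varepsilon>0$,
\begin{equation}\label{eq:markov}
\sA(\T_-)\ind_{\sA(I)}\sA(\T_+).
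\end{equation}
\end{definition}

As in \cite{KW}, equation \eqref{eq:spde} means that $X$ is \emph{colored} by $\cL^{-1}$ in the following sense.

\begin{assumption}\label{ass}
The linear operator $\cL\colon\mathsf D(\cL)\subseteq L^2\to L^2$ is boundedly invertible, and $X$ is a mean-square continuous $U$-valued Gaussian process such that, with $\cL^{-*}:=(\cL^{-1})^*$,
\[
X(\phi):=\int_\T\langle X(t),\phi(t)\rangle_U\rd t\sim N\bigl(0,\|\cL^{-*}\phi\|_{L^2}^2\bigr),
\qquad \phi\in C_c^\infty(\T;U).
\]
\end{assumption}

The integral converges in $\fH$, and $\E[\eta X(\phi)]=\int_\T\langle\widehat\eta,\phi\rangle_U\rd t$ for $\eta\in L^2(\Omega)$. Taking $\eta=1$ shows that $X$ is centered. We set
\[
V:=\mathsf D(\cL),\qquad\langle u,v\rangle_V:=\langle\cL u,\cL v\rangle_{L^2}.
\]
This is a Hilbert space, continuously embedded in $L^2$.

\begin{lemma}\label{lem:iso}
Under Assumption~\ref{ass}, the map $\eta\mapsto\widehat\eta$ is unitary from $\fH$ onto $V$.
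\end{lemma}

\begin{proof}
Let $\phi$ range over $C_c^\infty(\T;U)$ and put $C:=\cL^{-1}\cL^{-*}$. For $\eta\in\fH$ and $v\in V$,
\begin{equation}\label{eq:pair}
\E[\eta X(\phi)]=\int_\T\langle\widehat\eta,\phi\rangle_U\rd t,
\qquad
\langle v,C\phi\rangle_V=\int_\T\langle v,\phi\rangle_U\rd t.
\end{equation}
By these identities and \eqref{eq:perp}, the subspaces $\{X(\phi)\}\subseteq\fH$ and $\{C\phi\}\subseteq V$ have trivial orthogonal complements, so they are dense. Both $X(\phi)$ and $C\phi$ have norm $\|\cL^{-*}\phi\|_{L^2}$. Hence $X(\phi)\mapsto C\phi$ extends to a unitary map from $\fH$ onto $V$. If it sends $\eta$ to $v$, the left-hand sides in \eqref{eq:pair} agree for all $\phi$, so $v=\widehat\eta$.
\end{proof}

From now on, elements of $V$ are identified with their continuous representatives.

\subsection{Characterization by locality}
Given $s\in\T$ and $\varepsilon>0$, define
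\[
V_0:=\{v\in V:v=0\text{ on }I\},\qquad
V_\pm:=\{v\in V_0:v=0\text{ on }\T_\mp\}.
\]

\begin{proposition}\label{prop:window}
Under Assumption~\ref{ass}, relation \eqref{eq:markov} holds if and only if
\[
V_0=V_-\oplus V_+,
\]
that is, if and only if for every $v\in V_0$ the functions $\mathbf 1_{\T_-}v$ and $\mathbf 1_{\T_+}v$ belong to $V$ and are orthogonal in $V$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection of $\fH$ onto $\fR:=\fH\ominus\fH(I)$, and let $\fR_\pm$ be the closure of $P\fH(\T_\pm)$. Since $\xi-P\xi\in\fH(I)$ for all $\xi\in\fH$, we have
\[
\sA(\T_\pm)\vee\sA(I)=\sigma(\fR_\pm)\vee\sA(I).
\]
Thus \eqref{eq:markov} says that $\fR_-$ and $\fR_+$ are conditionally independent given $\sA(I)$. The whole of $\fR$ is independent of $\sA(I)$, so the conditioning can be dropped, and \eqref{eq:markov} says that $\fR_-\perp\fR_+$. As $\fR_-+\fR_+$ is dense in $\fR$, this means $\fR=\fR_-\oplus\fR_+$, or equivalently
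\[
\fR=(\fR\ominus\fR_+)\oplus(\fR\ominus\fR_-).
\]
An element of $\fR$ is orthogonal to $\fR_\pm$ exactly when it is orthogonal to $\fH(\T_\pm)$. By \eqref{eq:perp}, the unitary map of Lemma~\ref{lem:iso} therefore carries the three spaces in the last display onto $V_0$, $V_-$ and $V_+$.
\end{proof}

\begin{theorem}\label{thm:nec}
Let Assumption~\ref{ass} hold and let $X$ be weakly Markov. If $J\in\sI$, $u\in\mathsf D(\cL)$ has compact support in $J$, and $v\in\mathsf D(\cL)$ vanishes on $J$, then $\langle\cL u,\cL v\rangle_{L^2}=0$.

In particular, for any $F\subseteq U$ with $C_c^\infty(\T;F)\subseteq\mathsf D(\cL)$,
\begin{equation}\label{eq:local}
\langle\cL\phi,\cL\psi\rangle_{L^2}=0
\quad\text{for all }J\in\sI,\ \phi\in C_c^\infty(J;F),\ \psi\in C_c^\infty(\T\setminus\overline J;F).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:window} for a small window inside $J$, the parts $v_-$ and $v_+$ of $v$ to the left and to the right of $J$ belong to $V$. If $v_-\neq0$, then $J$ has no least element, so it contains arbitrarily small windows around a point to the left of $\supp u$. For such a window $v_-\in V_-$ and $u\in V_+$, and Proposition~\ref{prop:window} gives $\langle u,v_-\rangle_V=0$. Symmetrically, $\langle u,v_+\rangle_V=0$.
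\end{proof}

For the converse, one has to pass from test functions to general elements of $V$. Fix $F\subseteq U$ with $C_c^\infty(\T;F)\subseteq V$. We say that an open set $O\subseteq\T$ \emph{admits approximation} if every $v\in V$ which vanishes on $(\T\setminus O)^\delta$ for some $\delta>0$ lies in the $V$-closure of $C_c^\infty(O;F)$. The additional hypothesis of \cite[Theorem~3.10]{KW} is that every $J\in\sI$ admits approximation, see Appendix~\ref{app:dict}.

\begin{theorem}\label{thm:suf}
Let Assumption~\ref{ass} hold and let $C_c^\infty(\T;F)\subseteq\mathsf D(\cL)$.
\begin{enumerate}
\item[(a)] If $\T\setminus\overline J$ admits approximation for every $J\in\sI$, then \eqref{eq:local} implies that $X$ is weakly Markov.
\item[(b)] If every $J\in\sI$ admits approximation and $X$ is weakly Markov, then $\T\setminus\overline J$ admits approximation for every $J\in\sI$.
\end{enumerate}
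\end{theorem}

\begin{proof}
(a) Fix $s\in\T$, $\varepsilon>0$ and $v\in V_0$. The hypothesis for $J=\{s\}^{\varepsilon/2}$ provides test functions $\phi_n$ which vanish near $s$ and converge to $v$ in $V$. Their pieces $\phi_n^\pm:=\mathbf 1_{\T_\pm}\phi_n$ are test functions. By \eqref{eq:local} for the interval $\T\cap(-\infty,s)$, we have $\langle\phi_n^-,\phi_m^+\rangle_V=0$ for all $n,m$. (If that interval is empty, then $\phi_n^-=0$.) Hence
\[
\|\phi_n-\phi_m\|_V^2=\|\phi_n^--\phi_m^-\|_V^2+\|\phi_n^+-\phi_m^+\|_V^2,
\]
and the sequences $(\phi_n^\pm)$ converge in $V$ to orthogonal limits. These limits are $\mathbf 1_{\T_\pm}v$, because $V\hookrightarrow L^2$. Proposition~\ref{prop:window} yields \eqref{eq:markov}.

(b) Let $v\in V$ vanish on $(\overline J)^\delta$. Let $O_-$ and $O_+$ be the parts of $\T\setminus\overline J$ to the left and to the right of $J$; each is empty or belongs to $\sI$. By Proposition~\ref{prop:window} for a small window inside $J$, we have $v_\pm:=\mathbf 1_{O_\pm}v\in V$. Since $v_\pm$ vanishes on $(\T\setminus O_\pm)^\delta$, it is a limit of elements of $C_c^\infty(O_\pm;F)$. Adding the two sequences approximates $v$.
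\end{proof}

\subsection{Approximation on intervals does not suffice}
The next result is not used in any proof. It explains the change of hypothesis in Theorem~\ref{thm:suf}(a). The idea is to observe only the differences of ever slower Ornstein--Uhlenbeck processes, so that their common level is visible from a half-line but not from a bounded window.

\begin{proposition}\label{prop:counter}
Let $\T=\R$ and $U=\ell^2$. There exist $\cL$ and $X$ as in Assumption~\ref{ass} and a Hilbert space $F$, densely and continuously embedded in $U$, such that:
\begin{enumerate}
\item[(i)] $C_c^\infty(\R;F)\subseteq\mathsf D(\cL)$, and this set and its image under $\cL$ are dense in $L^2$;
\item[(ii)] \eqref{eq:local} holds, and every $J\in\sI$ admits approximation;
\item[(iii)] \eqref{eq:markov} fails for all $s\in\R$ and $\varepsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The operator.}
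Put $\lambda_n:=2^{-n}$ and $(\pi z)_n:=\lambda_n(z_{n+1}-z_n)$ for a real sequence $z=(z_n)_{n\in\N}$. Let $G$ be the Hilbert space of sequences $g=(g_n)_{n\in\N}$ in $H^1(\R)$ with
\[
\|g\|_G^2:=\sum_n\|g_n'+\lambda_ng_n\|_{L^2(\R)}^2
=\sum_n\bigl(\|g_n'\|_{L^2(\R)}^2+\lambda_n^2\|g_n\|_{L^2(\R)}^2\bigr)<\infty.
\]
The map $Dg:=(g_n'+\lambda_ng_n)_n$ is unitary from $G$ onto $L^2$, with
\[
(D^{-1}f)_n(t)=\int_{-\infty}^te^{-\lambda_n(t-r)}f_n(r)\rd r.
\]
Since $\lambda_n=2\lambda_{n+1}$, we have $\|\pi g\|_{L^2}\le3\|g\|_G$. Moreover, for $g\in G$ and any unbounded open interval $H$,
\begin{equation}\label{eq:half}
\pi g=0\text{ on }H\quad\Longrightarrow\quad g=0\text{ on }H.
\end{equation}
Indeed, all $g_n$ then coincide on $H$. Their common derivative vanishes there, since $\sum_n\|g_n'\|_{L^2(\R)}^2<\infty$, and a constant which is square-integrable on $H$ is zero. In particular $\pi$ is injective on $G$, so $\cL(\pi g):=Dg$ defines a boundedly invertible operator with domain $V=\pi G$, and $\|\pi g\|_V=\|g\|_G$.

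\textbf{Step 2: The process.}
With independent two-sided Brownian motions $B_n$, set
\[
Y_n(t):=\int_{-\infty}^te^{-\lambda_n(t-r)}\rd B_n(r),\qquad X(t):=\pi Y(t).
\]
Each $X_n$ is mean-square continuous and $\E[X_n(t)^2]=\frac32\lambda_n$ is summable. Hence $X$ is a mean-square continuous $U$-valued Gaussian process. The map $\mathscr W(f):=\sum_n\int_\R f_n\rd B_n$ is an isometry from $L^2$ into $L^2(\Omega)$, and $\E[\mathscr W(f)X(t)]=(\pi D^{-1}f)(t)$. Thus $\E[\mathscr W(f)X(\phi)]=\langle\cL^{-1}f,\phi\rangle_{L^2}$ for all $f\in L^2$. As $X(\phi)$ lies in the closed range of $\mathscr W$, we get $X(\phi)=\mathscr W(\cL^{-*}\phi)$. This verifies Assumption~\ref{ass}.

\textbf{Step 3: Properties (i) and (ii).}
The map $\pi$ is bounded and injective on $\ell^2$. Put $F:=\pi\ell^2$, with $\|\pi z\|_F:=\|z\|_{\ell^2}$. The unit vectors satisfy $\pi(e_1+\dots+e_n)=-\lambda_ne_n$, so $F$ is dense in $U$ and $C_c^\infty(\R;F)$ is dense in $L^2$. For open $O\subseteq\R$ we have $C_c^\infty(O;F)=\pi C_c^\infty(O;\ell^2)\subseteq V$. Since $D$ does not enlarge supports, \eqref{eq:local} follows.

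Let $J\in\sI$, and let $\pi g\in V$ vanish on $(\R\setminus J)^\delta$. This set is a union of unbounded open intervals, so $g$ vanishes on it by \eqref{eq:half}. By keeping finitely many coordinates, cutting off at infinity and mollifying, we approximate $g$ in $G$ by elements of $C_c^\infty(J;\ell^2)$. Hence $J$ admits approximation. The case $J=\R$ shows that $C_c^\infty(\R;F)$ is dense in $V$, so its image under $\cL$ is dense in $L^2$.

\textbf{Step 4: Property (iii).}
Let $g_n(t):=\exp(-\lambda_n\operatorname{dist}(t,I))$. Then
\[
\|g\|_G^2=\sum_n(2\lambda_n+2\varepsilon\lambda_n^2)<\infty.
\]
All $g_n$ equal $1$ on $I$, so $v:=\pi g\in V_0$. Suppose that $\mathbf 1_{\T_-}v=\pi h$ with $h\in G$. By \eqref{eq:half}, $h=0$ on $(s-\varepsilon,\infty)$ and $h=g$ on $(-\infty,s+\varepsilon)$, which is a contradiction on $I$. Thus $\mathbf 1_{\T_-}v\notin V$, and \eqref{eq:markov} fails by Proposition~\ref{prop:window}.
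\end{proof}

\section{The multiple Markov property}\label{sec:multiple}

\subsection{Setting}
We adopt the hypotheses of \cite[Theorem~4.9]{KW}. Below, $\mathscr L_2(U)$ denotes the Hilbert--Schmidt operators on $U$.

\begin{assumption}\label{ass:A}
The operator $-A$ generates an exponentially stable analytic $C_0$-semigroup $(S(t))_{t\ge0}$ on $U$. The operator $Q$ is bounded, self-adjoint and nonnegative, and $\int_0^\infty\|S(t)Q^{1/2}\|_{\mathscr L_2(U)}^2\rd t<\infty$.
\end{assumption}

Then $S$ is smooth in operator norm on $(0,\infty)$, with $S^{(j)}=(-A)^jS$. By \cite[Chapter~2, Theorem~6.13]{Pazy}, there are constants $w,M_j>0$ such that
\begin{equation}\label{eq:analytic}
\|A^jS(t)\|\le M_jt^{-j}e^{-wt},\qquad t>0,\quad j=0,1,2,\dots
\end{equation}
Let $W^Q$ be a two-sided, possibly cylindrical, $Q$-Wiener process, and let $\cF_t$ be generated by its increments up to time $t$. Fix $N\in\N$. For a function $u$ of time, the bold letter $\mathbf u$ denotes $(u,u',\dots,u^{(N-1)})$. For $h>0$ and $\mathbf x=(x_k)_{k=0}^{N-1}\in U^N$, put
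\[
K(h):=\frac{h^{N-1}}{(N-1)!}S(h),\qquad
\zeta(h)\mathbf x:=\sum_{j+k<N}\frac{h^{j+k}}{j!\,k!}A^jS(h)x_k.
\]
Given $t_0\in\R$ and $\boldsymbol\xi\in L^2(\Omega,\cF_{t_0};U^N)$, the mild solution of $(\partial_t+A)^NZ=\dot W^Q$ considered in \cite{KW} is
\begin{equation}\label{eq:Z}
Z(t)=Z(t\mid t_0,\boldsymbol\xi):=\zeta(t-t_0)\boldsymbol\xi+\int_{t_0}^tK(t-a)\rd W^Q(a),\qquad t>t_0.
\end{equation}
At $t_0$ itself, where derivatives need not exist for general $\boldsymbol\xi$, the state is the initial datum: $\mathbf Z(t_0):=\boldsymbol\xi$. We also allow $t_0=-\infty$, with the first term in \eqref{eq:Z} omitted. This gives the stationary solution.

\subsection{Markov behavior}
The use of $\mathbf Z$ as a state vector goes back to Doob \cite{Doob}; see \cite{BS} for state space models in Hilbert spaces. The integrating factor $S(t-r)$ in Step~2 below is the usual one from semigroup theory, and Step~3 is the standard argument for $N=1$, cf.\ \cite[Theorem~9.14]{DZ}.

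\begin{theorem}\label{thm:multiple}
Under Assumption~\ref{ass:A}, the process $Z$ has $N-1$ mean-square derivatives on $(t_0,\infty)$. For real $s\le t$ with $s\ge t_0$ and bounded Borel $\varphi\colon U^N\to\R$, the function $T_{s,t}\varphi(\mathbf x):=\E[\varphi(\mathbf Z(t\mid s,\mathbf x))]$ is bounded and Borel, and
\[
\E[\varphi(\mathbf Z(t))\mid\cF_s]=T_{s,t}\varphi(\mathbf Z(s))\quad\text{a.s.}
\]
In particular, $Z$ is $N$-ple Markov: $\mathbb P(Z(t)\in B\mid\cF_s)=\mathbb P(Z(t)\in B\mid\mathbf Z(s))$ a.s.\ for every Borel set $B\subseteq U$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Differentiation.}
For $n<N$ and $r>0$, the operator $K^{(n)}(r)$ is a linear combination of the terms $r^{N-1-n+j}A^jS(r)$, $j\le n$. By \eqref{eq:analytic},
\[
K^{(n)}(r)=R_n(r)S(r/2),\qquad\text{where }\|R_n(r)\|\le c\,r^{N-1-n}e^{-wr/2}.
\]
So $k_n:=K^{(n)}Q^{1/2}$, extended by zero to $r\le0$, lies in $L^2(\R;\mathscr L_2(U))$. If $n<N-1$, then also $K^{(n)}(0+)=0$, and therefore
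\[
\frac{k_n(\,\cdot+h)-k_n}{h}=\int_0^1k_{n+1}(\,\cdot+\theta h)\rd\theta\longrightarrow k_{n+1}
\quad\text{in }L^2(\R;\mathscr L_2(U))
\]
as $h\to0$, by continuity of translations. With $K$ extended by zero, the integral in \eqref{eq:Z} runs over $(t_0,\infty)$. By the It\^o isometry, we may thus differentiate $N-1$ times in mean square to get
\begin{equation}\label{eq:state}
\mathbf Z(t)=\boldsymbol\zeta(t-t_0)\boldsymbol\xi+\int_{t_0}^t\mathbf K(t-a)\rd W^Q(a),\qquad t>t_0.
\end{equation}

\textbf{Step 2: Taylor's formula.}
Let $a<s<t$ and $u(r):=(r-a)^mA^iS(r-a)x$, where $0\le m<N$, $i\ge0$ and $x\in U$. On $(a,t)$, the function
\[
r\mapsto S(t-r)u(r)=(r-a)^mA^iS(t-a)x
\]
is a polynomial of degree less than $N$, whose value at $t$ is $u(t)$. Expanding it around $s$, and computing its derivatives from the left-hand side by the Leibniz rule, gives
\[
u(t)=\sum_{j+k<N}\frac{(t-s)^{j+k}}{j!\,k!}A^jS(t-s)u^{(k)}(s)=\zeta(t-s)\mathbf u(s).
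\]
By linearity, $K(t-a)=\zeta(t-s)\mathbf K(s-a)$ and $\zeta(t-a)=\zeta(t-s)\boldsymbol\zeta(s-a)$. Splitting the integral in \eqref{eq:Z} at $s>t_0$ and using \eqref{eq:state}, we obtain
\[
Z(t)=\zeta(t-s)\mathbf Z(s)+\int_s^tK(t-a)\rd W^Q(a)=Z(t\mid s,\mathbf Z(s)).
\]
For $s=t_0$ this identity holds by definition.

\textbf{Step 3: Conditioning.}
The case $s=t$ is trivial. For $s<t$, Step~2 and \eqref{eq:state} with initial time $s$ give
\[
\mathbf Z(t)=\boldsymbol\zeta(t-s)\mathbf Z(s)+\Xi,\qquad\Xi:=\int_s^t\mathbf K(t-a)\rd W^Q(a).
\]
Here $\boldsymbol\zeta(t-s)$ is a bounded operator on $U^N$, $\mathbf Z(s)$ is $\cF_s$-measurable, and $\Xi$ is independent of $\cF_s$. Since $T_{s,t}\varphi(\mathbf x)=\E[\varphi(\boldsymbol\zeta(t-s)\mathbf x+\Xi)]$, Fubini's theorem gives both its measurability and the formula for the conditional expectation. For the last assertion, take $\varphi(\mathbf x)=\mathbf 1_B(x_0)$ and use the tower property.
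\end{proof}

\appendix

\section{Comparison of hypotheses}\label{app}

\subsection{The approximation condition}\label{app:dict}
Let $F$ be a dense subspace of $U$ such that $C_c^\infty(\T;F)\subseteq V$. In \cite{KW}, the space $\mathcal H(\T)$ consists of the functionals $\phi\mapsto\E[\eta X(\phi)]$ on $C_c^\infty(\T;F)$, normed by $\|\eta\|_{L^2(\Omega)}$. Here $\eta$ ranges over the closure of these $X(\phi)$, which is $\fH$ by \eqref{eq:perp} and \eqref{eq:pair}. Lemma~\ref{lem:iso} therefore identifies $\mathcal H(\T)$ with $V$, through $v\mapsto\langle v,\cdot\,\rangle_{L^2}$.

Under this identification, the map $\iota$ of \cite{KW} is the inclusion of the test functions in $V$. The space $\mathcal H(J)$ becomes the closed span of those $v\in V$ which vanish on $(\T\setminus J)^\delta$ for some $\delta>0$. Every element of $C_c^\infty(J;F)$ is of this kind. Hence the hypothesis $\mathcal H(J)=\overline{\iota C_c^\infty(J;F)}$ of \cite[Theorem~3.10]{KW} says exactly that $J$ admits approximation. The remaining hypotheses of that theorem are Assumption~\ref{ass}, relation \eqref{eq:local} and the density conditions in Proposition~\ref{prop:counter}(i).

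\subsection{Smoothness of test functions}
In Proposition~\ref{prop:counter}, smoothness refers to the norm of $F$. This agrees with the definition for Banach spaces in \cite[Appendix~A.1]{KW}, which applies to the choice $F=\mathsf D(A^n)$ in \cite[Example~4.15]{KW}. If smoothness were measured in $U$ instead, the standing hypothesis $C_c^\infty(\T;F)\subseteq\mathsf D(\cL)$ could not hold for any infinite-dimensional subspace $F$.

To see this, note that by Lemma~\ref{lem:iso} the evaluation $V\ni v\mapsto v(t)\in U$ corresponds to the adjoint of the Hilbert--Schmidt map $x\mapsto\langle X(t),x\rangle_U$. It is therefore compact. Choose smooth scalar functions $\rho_k$ with disjoint supports in one compact interval, with $\|\rho_k\|_{C^k}\le2^{-k}$ and $\rho_k(t_k)\ne0$ for some $t_k$. By compactness, there are $x_k\in F$ with $\|x_k\|_U=1$ and $\rho_k(t_k)x_k\notin\{v(t_k):\|v\|_V\le k\}$. The function $\sum_k\rho_kx_k$ is smooth in $U$, $F$-valued and compactly supported, but it does not belong to $V$.

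\end{document}
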